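# Compositional Behavioural Metrics Are Discounted

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which behavioural metrics on probabilistic processes support compositional reasoning, allowing distances in an arbitrary quantale. Suppose that synchronous product, renaming and replication are uniformly continuous, and that an infallible coin can be approximated by fallible ones. We prove that the metric is then coarser than the discounted Kantorovich metric. If it is a bisimulation metric, even in a very weak sense, the two are uniformly equivalent. On reactive processes, the metrics that meet the coin condition and are compositional for all deterministic GSOS operators are exactly the discounted Kantorovich metric and its finite-depth versions, up to uniform equivalence. A Lipschitz constant $L$ for replication forces the discount rate $1-1/L$, and this is sharp. Finally, on the completed process space, plain continuity already forces discounting for metrics coarser than the undiscounted Kantorovich metric.

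## 1 Introduction

A behavioural metric measures how much two processes differ. To use it on a large system, one needs to know that replacing a component by a nearby one changes the system only a little. Gebler, Larsen and Tini [11] proposed *uniform continuity* of the operators as the general form of this requirement.

They also found that recursive operators such as replication are uniformly continuous for the Kantorovich bisimilarity metric when it *discounts* the future, and need not be so otherwise. Discounting has a cost. A process that stops after many steps becomes close to one that never stops, so the metric says nothing about long-run properties.

Is this a defect of the Kantorovich construction, which a better metric could avoid? There are many candidates, including approximate bisimulations [9], other liftings [4] and trace-based distances [14]. Dal Lago and Murgia [6] address the conflict between expressive operators and compositionality by letting distances be structured objects that record the environment. They develop these *contextual behavioural metrics* for ordinary transition systems and expect most of the theory to extend to probabilistic ones. They leave open what the general notion of compositionality should be.

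The usual approach fixes a metric and asks which operators respect it. We fix three operators and ask which metrics they respect. The metric may take values in any quantale, and need not come from a lifting, a logic or a fixed point. Our contributions are the following.

- **Rigidity and uniqueness.** Uniform continuity of synchronous product, renaming and replication, together with a continuity condition on one coin, makes a metric coarser than the discounted Kantorovich metric. Among bisimulation metrics, the latter is the only solution up to uniform equivalence. This is in Section 5.1.
- **Classification.** On reactive processes we list all metrics that satisfy the coin condition and are compositional for every deterministic GSOS operator. Even without the coin condition, only the discrete metric can control termination probabilities. This is in Section 5.2.
- **The exact rate.** A Lipschitz constant $L$ for replication forces exponential discounting at rate $1-1/L$. This is in Section 5.3.
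- **Plain continuity.** Letting the modulus of continuity depend on the processes, as in [6], does not avoid discounting when the metric treats rare events as negligible and is defined on all limits of processes. This also holds for interleaving replication, and is in Section 5.4.

## 2 Why Replication Matters

Consider a coin that shows tails with a small probability $\varepsilon$, and suppose that it is close to the coin that always shows heads. Replication starts a new copy at each step and so produces an infinite stream of tosses. By compositionality, this stream is close to the stream of heads.

Now stop the stream at its first tail, and replicate again. At step $n$ there are $n$ copies running in lockstep, so the process survives that step with probability $(1-\varepsilon)^n$. We call it a *fuse*. Compositionality says that running a process in lockstep with the fuse changes it only a little.

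Take two processes that agree for $N$ steps, where $(1-\varepsilon)^N\le\varepsilon$. When run against the fuse, they match each other with an error of at most $\varepsilon$ at *every* step. Before step $N$ they agree, and at step $N$ both stop with probability at least $1-\varepsilon$.

It remains to show that an unknown metric must regard such stepwise errors as small. We do this with one fixed context, which turns a stream of independent tosses into any prescribed pattern of stepwise errors. The pattern is stored in a second argument of the context, and uniform continuity gives a bound that does not depend on that argument. Altogether, the two processes are connected by just four replacements of the coin.

## 3 Compositional Metrics, Formally

Fix a countably infinite set of labels, closed under pairing and containing $\mathsf h$ and $\mathsf t$. An *alphabet* is a finite set of labels.

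**Definition 3.1 (Processes).** A *probabilistic LTS* [19] over an alphabet $A$ has countably many states. Each state has finitely many transitions $p\xrightarrow{a}\mu$, where $a\in A$ and $\mu$ is a finitely supported distribution on states. The labels of these transitions form the *ready set* of $p$.

A relation $R$ is an *$\varepsilon$-bisimulation* [9] if, whenever $p\,R\,q$, each transition of either state is matched by an equally labelled transition of the other, so that some coupling of the targets gives $R$ probability at least $1-\varepsilon$. Bisimilarity is the case $\varepsilon=0$.

A *process* is a state up to bisimilarity. We write $\mathcal P_A$ for the processes over $A$, and $\mathcal P$ for the union of these sets. A process is *reactive* if each reachable state has at most one transition per label. The reactive processes form $\mathcal R_A$ and $\mathcal R$.

We write $\mathbf 0$ for the process without transitions and $a.p$ for prefixing. The process $\mathsf h^k$ performs $\mathsf h$ exactly $k$ times, and $\mathsf h^\omega$ performs it forever.

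**Definition 3.2 (Basic Operators).** *Product*, *renaming* along a finite relation $\rho$ on labels, and *replication* are given by

$$
\frac{p\xrightarrow{a}\mu\quad q\xrightarrow{a}\nu}{p\,\&\,q\xrightarrow{a}\mu\,\&\,\nu}
\qquad
\frac{p\xrightarrow{a}\mu\quad (a,b)\in\rho}{p[\rho]\xrightarrow{b}\mu[\rho]}
\qquad
\frac{p\xrightarrow{a}\mu}{!p\xrightarrow{a}\mu\,\&\,!p}
$$

Distributions occurring in a target are sampled independently.

The last rule is the replication rule of [6], with fully synchronous parallel composition. Replication behaves in this way in timed concurrent constraint programming [17].

More generally, a *GSOS operator* [1, 12] is one that is specified, on each alphabet, by finitely many rules, possibly with auxiliary operators. A rule has finitely many premises $x_i\xrightarrow{a}\mu$ or $x_i\not\xrightarrow{b}$, and a conclusion with source $f(x_1,\dots,x_n)$. Its target is a finite convex combination of terms over the $x_i$ and the $\mu$. Each occurrence of a $\mu$ is sampled independently.

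The operator is *deterministic* if two distinct rules with the same source operator and conclusion label never apply together. Such operators preserve $\mathcal R$. On $\mathcal R$ we make renaming deterministic: when several enabled labels have the same image $b$, only the least of them, in a fixed order, produces $b$. This conflict never occurs in the processes we construct.

### The Kantorovich distances

For a $[0,1]$-valued pseudometric $d$, let $Kd(\mu,\nu)$ be the least expectation of $d$ over all couplings of $\mu$ and $\nu$. Put $\Phi(d)(p,q)=1$ if the ready sets of $p$ and $q$ differ. Otherwise, let $\Phi(d)(p,q)$ be the least $c\ge0$ such that each transition of either process has an equally labelled match whose target is within $Kd$-distance $c$. Define

$$d_0=0,\qquad d_{k+1}=\Phi(d_k),\qquad d_\infty=\sup_k d_k .$$

For $0<\lambda<1$, the *discounted Kantorovich metric* $D_\lambda$ is the unique fixed point of $d\mapsto\Phi(\lambda d)$. Both $d_\infty$ and $D_\lambda$ vanish exactly on bisimilar states [7, 8, 11]. Induction on $k$ gives

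$$\lambda^k d_k\;\le\; D_\lambda\;\le\; d_k+\lambda^k. \tag{1}$$

In particular $D_\lambda\le d_\infty$, and all the $D_\lambda$ are uniformly equivalent. We write $D$ for $D_{1/2}$.

The next lemma is essentially known [3, 11, 12].

**Lemma 3.3.**

1. Each $\mathcal P_A$ is totally bounded for $D$.
2. On each alphabet, every GSOS operator is Lipschitz for each $d_k$, and hence uniformly continuous for $D$.
3. For $D_\lambda$, product and renaming are non-expansive in each argument, and replication is $1/(1-\lambda)$-Lipschitz.

*Proof.* (1) Suppose that a finite set is $\eta$-dense for $d_k$. A finite grid of distributions on that set is $2\eta$-dense for $Kd_k$. Replacing the target of each initial transition by a grid point gives a finite $2\eta$-dense set for $d_{k+1}$. Conclude by induction and (1).

(2) We use induction on $k$, for all operators of the specification together, and hence for all terms. Let $c=\sum_i d_{k+1}(p_i,q_i)$. We may assume $c<1$, so the same rules apply to $\vec p$ and $\vec q$. Match each positive premise within $Kd_k$-distance $c$, and couple its samples optimally and independently. Source arguments occurring in the target are within $d_k$-distance $c$. By induction, the targets are within a constant multiple of $c$. There are finitely many rules, so the constant can be chosen uniformly. Uniform continuity follows from (1).

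(3) Let $D^{(k)}$ be the iterates of $d\mapsto\Phi(\lambda d)$ from $0$. The same couplings show by induction that renaming is non-expansive and that
$$D^{(k)}(p\,\&\,r,\,q\,\&\,r')\le D^{(k)}(p,q)+D^{(k)}(r,r').$$
Hence $D^{(k+1)}(!p,!q)\le D^{(k+1)}(p,q)+\lambda D^{(k)}(!p,!q)$. Let $k\to\infty$. ∎

Let $\widehat{\mathcal P}_A$ be the completion of $\mathcal P_A$ under $D$, and let $\widehat{\mathcal P}$ be the union of these compact spaces. The distances $d_k$ and $D_\lambda$ and the GSOS operators extend to $\widehat{\mathcal P}$ by continuity. We again put $d_\infty=\sup_kd_k$.

From now on, $\mathcal X$ is any one of $\mathcal R$, $\mathcal P$ and $\widehat{\mathcal P}$.

### Arbitrary metrics

As in [6], a *quantale* is a complete lattice with a commutative monoid operation $+$ that has unit $\bot$ and distributes over meets. To speak of continuity, we must also say which of its elements count as admissible errors.

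**Definition 3.4 (Behavioural Metrics).** A *behavioural metric* on $\mathcal X$ is a pseudometric $m$ with values in a quantale, together with a nonempty set of elements called *tolerances*. For any tolerances $e_1,e_2$ there must be a tolerance $e$ with $e+e\le e_1\wedge e_2$.

- An operator $f$ is *uniformly continuous* if, for each alphabet $A$ and tolerance $e$, there is a tolerance $e'$ such that, on $\mathcal X_A$, the inequalities $m(p_i,q_i)\le e'$ imply $m(f(\vec p),f(\vec q))\le e$. Continuity and convergence are defined in the corresponding way.
- We say that $m$ is *coarser* than $m'$, written $m\preceq m'$, if for each $A$ and tolerance $e$ of $m$ there is a tolerance $e'$ of $m'$ such that $m'(p,q)\le e'$ implies $m(p,q)\le e$ on $\mathcal X_A$. *Uniform equivalence*, written $m\simeq m'$, means that each is coarser than the other.
- The *kernel* of $m$ consists of the pairs whose distance is below every tolerance. If the kernel is equality, $m$ is *separated*.

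For real-valued metrics, the tolerances are the positive reals. Products of copies of $[0,\infty]$ give all uniform structures. We write $3e$ for $e+e+e$, and so on.

Let $u$ have self-loops labelled $\mathsf h$ and $\mathsf t$. The *coin* $c_\varepsilon$ has two transitions, labelled $\mathsf h$ and $\mathsf t$, both leading to
$$(1-\varepsilon)\cdot\mathsf h.u+\varepsilon\cdot\mathsf t.u .$$
It is tossed in its first step and shows the result in its second.

**Definition 3.5 (Coin Condition and Transfer).** A behavioural metric $m$ satisfies the *coin condition* if, for every tolerance $e$, some $\varepsilon\in(0,1]$ satisfies $m(c_0,c_\varepsilon)\le e$.

A metric on $\mathcal R$ or $\mathcal P$ has the *transfer property* if, for each $A$, tolerance $e$ and $\eta>0$, there is a tolerance $e'$ with the following property. If $p,q\in\mathcal X_A$, $m(p,q)\le e'$ and $p\xrightarrow{a}\mu$, then there are a transition $q\xrightarrow{a}\nu$ and a coupling of $\mu,\nu$ under which $m\le e$ has probability at least $1-\eta$.

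Transfer is a weak way of saying that $m$ is a bisimulation metric: sufficiently close processes usually have close successors.

### Two useful contexts

A *stream* is a process over $\{\mathsf h,\mathsf t\}$ in which every state has exactly one transition. For $i\in\{\mathsf h,\mathsf t\}$ put
$$b^i_\varepsilon=i.u\;\&\;!c_\varepsilon,\qquad b_\varepsilon=b^{\mathsf h}_\varepsilon .$$
Since $u$ is a unit for product over this alphabet, the only transition of $b^i_\varepsilon$ is labelled $i$ and leads to $(1-\varepsilon)b^{\mathsf h}_\varepsilon+\varepsilon b^{\mathsf t}_\varepsilon$. Thus $b_\varepsilon$ is a stream of independent tosses, preceded by one $\mathsf h$.

For an alphabet $A$, let $A'=A\times\{\mathsf h,\mathsf t\}$. Let $\sigma$ relate $i$ to every $(a,i)$, and let $\rho$ relate $(a,i)$ to $a$. Define
$$C[z,x]=(z\;\&\;x[\sigma])[\rho],\qquad F[p,x]=p\;\&\;x[\{\mathsf h\}\times A].$$

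If $x$ is a stream with transition $x\xrightarrow{i}\xi$, then the transitions of $C[z,x]$ are exactly
$$C[z,x]\xrightarrow{a}C[\zeta,\xi]\qquad\text{for } z\xrightarrow{(a,i)}\zeta. \tag{2}$$

The context $F$ runs $p$ for as long as $x$ performs $\mathsf h$. So $F[p,\mathsf h^\omega]=p$, and $\pi_kp:=F[p,\mathsf h^k]$ is the truncation of $p$ at depth $k$. Induction on $k$ gives
$$d_k(p,\pi_kp)=0,\qquad d_\infty(\pi_kp,\pi_kq)\le d_k(p,q). \tag{3}$$
These facts extend to $\widehat{\mathcal P}$ by continuity of each finite-depth distance.

Finally, define the *fuses* by $j$ nested replications:
$$f_{\varepsilon,j}=\;!^j\bigl(b_\varepsilon[\{(\mathsf h,\mathsf h)\}]\bigr),\qquad w(j,n)=\binom{n+j-1}{j}.$$
A fuse performs only $\mathsf h$. Its $n$-th transition continues with probability $(1-\varepsilon)^{w(j,n)}$ and otherwise leads to $\mathbf 0$. This is immediate for $j=0$. At step $n$, a replication runs one copy at each of the steps $1,\dots,n$, and $\sum_{l\le n}w(j,l)=w(j+1,n)$, which proves the general case. In particular $f_{0,j}=\mathsf h^\omega$.

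## 4 Some Relevant Examples

### 4.1 Numerical Metrics

Since $d_\infty(c_0,c_\varepsilon)\le\varepsilon$, the distances $d_k$, $D_\lambda$ and $d_\infty$ satisfy the coin condition. The last two have the transfer property, by Markov's inequality. By Lemma 3.3, $D_\lambda$ makes all basic operators uniformly continuous. The undiscounted metric does not, since $d_\infty(b_0,b_\varepsilon)=1$ for every $\varepsilon>0$.

The discrete metric makes all GSOS operators uniformly continuous, but fails the coin condition.

The distance $\inf\{\varepsilon : p,q\text{ are }\varepsilon\text{-bisimilar}\}$ of [9], with $\inf\emptyset=1$, satisfies the coin condition and transfer. It even makes $b_\varepsilon$ converge to $b_0$. However, it keeps $f_{\varepsilon,1}$ at distance $1$ from $f_{0,1}$.

### 4.2 Contextual Metrics

On ordinary processes, the contextual distance $\delta(p,q)$ of [6] is an environment. It satisfies $\delta(p,q)\le s$ exactly when $p\sim_s q$, where $\sim_s$ extends Larsen's environment-parametrized bisimilarity [15].

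Take the immediate metric to be trivial. If $s_k$ is the environment that permits all actions for $k$ steps, then $p\sim_{s_k}q$ is equivalent to $d_k(p,q)=0$. With the $s_k$ as tolerances, all non-probabilistic GSOS operators are uniformly continuous by Lemma 3.3. The counterexample for prefixing in [6] uses a tolerance of unbounded depth.

Corollary 5.5 will show that bounded depth is forced once probabilities are added and the coin condition holds.

## 5 About the Rigidity of Compositional Metrics

### 5.1 Uniform Continuity

We first show that the context $C$ can produce every pattern of stepwise errors.

**Lemma 5.1.** Let $p,q\in\mathcal P_A$ be $\theta$-bisimilar, where $0<\theta\le1$. There are $y,z\in\mathcal P_{A'}$ such that
$$C[y,b_0]=p,\qquad C[y,b_\theta]=C[z,b_\theta],\qquad C[z,b_0]=q .$$
If $p$ and $q$ are reactive, so are $y$ and $z$.

*Proof.* Let $S$ consist of $\mathbf 0$ and the processes reachable from $p$ or $q$. Let $R\subseteq S\times S$ be a $\theta$-bisimulation containing $(p,q)$.

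For each $(r,r')\in R$, choose finitely many matches $r\xrightarrow{a}\mu$, $r'\xrightarrow{a}\nu$ that cover all transitions of both processes. In the reactive case choose one per enabled label. Restrict the coupling of each match to $R$ and scale it down to a measure $\gamma$ of mass exactly $1-\theta$. If $\gamma_1,\gamma_2$ are its marginals, then
$$\mu=\gamma_1+\theta\mu',\qquad \nu=\gamma_2+\theta\nu'$$
for some distributions $\mu',\nu'$ on $S$.

We define a left and a right system on the set of nodes $V=S\uplus R$. Their nodes have *moves* $(a,\alpha,\beta)$, where $\alpha$ and $\beta$ are distributions on $V$. In both systems, a node $r\in S$ has a move $(a,\mu,\mu)$ for each transition $r\xrightarrow{a}\mu$. A node $(r,r')\in R$ has one move for each chosen match:

$$
\begin{array}{lll}
\text{left:}&\alpha=\gamma+\theta\mu',&\beta=(1-\theta)\nu'+\theta\cdot\mathbf 0,\\
\text{right:}&\alpha=\gamma+\theta\nu',&\beta=(1-\theta)\mu'+\theta\cdot\mathbf 0 .
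\end{array}
$$

The *$\varepsilon$-instance* of a system is the LTS in which each move becomes an $a$-transition to $(1-\varepsilon)\alpha+\varepsilon\beta$.

In the left $0$-instance, the map that fixes $S$ and sends $(r,r')$ to $r$ is a functional bisimulation. So the node $(p,q)$ behaves as $p$. Symmetrically, in the right $0$-instance it behaves as $q$. The two $\theta$-instances are identical, since in both a match gives the target
$$(1-\theta)\gamma+\theta(1-\theta)(\mu'+\nu')+\theta^2\cdot\mathbf 0 .$$

It remains to encode a system as an argument of $C$. Use states $\langle v,v'\rangle\in V\times V$. Such a state has

- an $(a,\mathsf h)$-transition to $\alpha\otimes\beta$ for each move $(a,\alpha,\beta)$ of $v$;
- an $(a,\mathsf t)$-transition to $\alpha\otimes\beta$ for each move $(a,\alpha,\beta)$ of $v'$.

By (2), the map
$$C[\langle v,v'\rangle,b^{\mathsf h}_\varepsilon]\mapsto v,\qquad C[\langle v,v'\rangle,b^{\mathsf t}_\varepsilon]\mapsto v'$$
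is a functional bisimulation onto the $\varepsilon$-instance, for every $\varepsilon$. Take $y$ and $z$ to be $\langle(p,q),(p,q)\rangle$ in the left and right encodings, respectively. If each node has at most one move per label, these processes are reactive. ∎

Next, a fuse turns closeness up to a finite depth into closeness at every step.

**Lemma 5.2.** Let $j\ge0$, $N\ge1$ and $\varepsilon,\theta\in(0,1]$. Suppose that $p,q\in\mathcal P_A$ and
$$(1-\varepsilon)^{w(j,N)}\le\theta,\qquad d_N(p,q)<\theta^{N-1}. \tag{4}$$
Then $F[p,f_{\varepsilon,j}]$ and $F[q,f_{\varepsilon,j}]$ are $\theta$-bisimilar.

*Proof.* Let $g_n$ be the state of the fuse after surviving $n$ steps. Let $R$ contain $(\mathbf 0,\mathbf 0)$ and all pairs
$$(F[r,g_n],\,F[r',g_n])\quad\text{with}\quad 0\le n<N,\quad d_{N-n}(r,r')<\theta^{N-n-1}.$$

In such a pair, $r$ and $r'$ have the same ready set. Each transition of either has a match, and a coupling under which $d_{N-n-1}$ has expectation less than $\theta^{N-n-1}$. Couple the two fuses identically.

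If $n+1<N$, Markov's inequality gives $d_{N-n-1}<\theta^{N-n-2}$ with probability at least $1-\theta$. On this event the successors are in $R$, whether or not the fuse survives. If $n+1=N$, both successors are $\mathbf 0$ with probability at least $1-\theta$. ∎

**Proposition 5.3 (Four Replacements).** If $p,q\in\mathcal X_A$ satisfy (4), there are $y,z\in\mathcal X_{A'}$ such that every behavioural metric on $\mathcal X$ satisfies
$$
\begin{aligned}
m(p,q)\le{}& m\bigl(F[p,f_{0,j}],F[p,f_{\varepsilon,j}]\bigr)+m\bigl(C[y,b_0],C[y,b_\theta]\bigr)\\
&+m\bigl(C[z,b_\theta],C[z,b_0]\bigr)+m\bigl(F[q,f_{\varepsilon,j}],F[q,f_{0,j}]\bigr).
\end{aligned}
$$

*Proof.* We have $F[p,f_{0,j}]=p$ and $F[q,f_{0,j}]=q$. By the triangle inequality, it suffices to find $y,z$ with
$$F[p,f_{\varepsilon,j}]=C[y,b_0],\qquad C[y,b_\theta]=C[z,b_\theta],\qquad C[z,b_0]=F[q,f_{\varepsilon,j}].$$
For $\mathcal R$ and $\mathcal P$, apply Lemmas 5.2 and 5.1.

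For $\widehat{\mathcal P}$, approximate $p,q$ by sequences $p_n,q_n$ in $\mathcal P_A$. These eventually satisfy the strict inequality in (4), and so yield $y_n,z_n$. By compactness, a subsequence of $(y_n,z_n)$ converges in $D$. The three equations pass to the limit because $C$ and $F$ are continuous for $D$. ∎

**Theorem 5.4 (Rigidity).** Let $m$ be a behavioural metric on $\mathcal X$, with values in any quantale. If $m$ satisfies the coin condition and product, renaming and replication are uniformly continuous, then $m\preceq D$.

*Proof.* Fix $A$ and a tolerance $e_0$, and choose a tolerance $e$ with $4e\le e_0$. The maps
$$(p,x)\mapsto F\bigl[p,\;!\bigl((\mathsf h.u\,\&\,!x)[\{(\mathsf h,\mathsf h)\}]\bigr)\bigr],\qquad (y,x)\mapsto C[y,\;\mathsf h.u\,\&\,!x]$$
are composites of basic operators, so they are uniformly continuous. Hence there is a tolerance $e'$ such that changing $x\in\mathcal X_{\{\mathsf h,\mathsf t\}}$ by at most $e'$ changes both values by at most $e$, for *all* $p\in\mathcal X_A$ and $y\in\mathcal X_{A'}$.

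Choose $\varepsilon>0$ with $m(c_0,c_\varepsilon)\le e'$, and then $N\ge1$ with $(1-\varepsilon)^N\le\varepsilon$. Suppose that $D(p,q)<2^{-N}\varepsilon^{N-1}$. By (1), condition (4) holds with $j=1$ and $\theta=\varepsilon$. Each of the four terms in Proposition 5.3 is at most $e$, so $m(p,q)\le e_0$. ∎

**Corollary 5.5.** Under the hypotheses of Theorem 5.4, for each alphabet $A$ and tolerance $e$ there is $N$ such that $d_N(p,q)=0$ implies $m(p,q)\le e$ on $\mathcal X_A$. Consequently:

1. The terminating processes $\mathsf h^N$ converge to $\mathsf h^\omega$.
2. If $m$ ignores a silent label $\tau$, in that every $(\tau.p,p)$ is in its kernel, then its kernel contains all pairs.
3. If $m(p,q)\le e$ implies $p\sim_s q$ on ordinary processes, then the traces of the environment $s$ over any one alphabet have bounded length.

*Proof.* The first claim follows from (1), and item 1 is an instance. For item 2, use $d_N(\tau^N.p,\tau^N.q)=0$ and the triangle inequality. For item 3, a trace $a_1\cdots a_{N+1}$ of $s$ distinguishes $a_1.\cdots.a_N.\mathbf 0$ from $a_1.\cdots.a_{N+1}.\mathbf 0$, although $d_N$ vanishes on this pair. ∎

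To pass from rigidity to uniqueness, we need a standard compactness argument.

**Lemma 5.6.** Two behavioural metrics on $\widehat{\mathcal P}$ that are coarser than $D$ and have the same kernel are uniformly equivalent.

*Proof.* Suppose $m'\not\preceq m$. Then there are an alphabet $A$ and a tolerance $e'$ of $m'$ such that, for each tolerance $e$ of $m$, some pair $(p_e,q_e)$ over $A$ has $m\le e$ and $m'\not\le e'$.

The tolerances are downward directed, so these pairs form a net. It has a $D$-cluster point $(p,q)$. Since $m\preceq D$, the triangle inequality gives $m(p,q)\le3e$ for every tolerance $e$. So $(p,q)$ is in the common kernel. Since $m'\preceq D$, all pairs over $A$ sufficiently $D$-close to $(p,q)$ have $m'\le e'$, a contradiction. ∎

**Theorem 5.7 (Uniqueness).** Let $m$ satisfy the coin condition. Suppose that either $m$ is defined on $\mathcal R$ or $\mathcal P$ and has the transfer property, or $m$ is defined on $\widehat{\mathcal P}$ and is separated. The following are equivalent.

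1. Product, renaming and replication are uniformly continuous.
2. All GSOS operators are uniformly continuous (all deterministic ones, in the case of $\mathcal R$).
3. $m$ is uniformly equivalent to the discounted Kantorovich metric.

*Proof.* Item 3 implies item 2 by Lemma 3.3, and item 2 implies item 1. Assume item 1. Then $m\preceq D$ by Theorem 5.4, and on $\widehat{\mathcal P}$ we conclude by Lemma 5.6.

In the other cases we show $d_k\preceq m$ by induction, the case $k=0$ being trivial. Fix $A$ and $0<\eta<1$, and choose $e$ such that $m\le e$ implies $d_k\le\eta$. The transfer property supplies $e'$ such that $m\le e'$ implies $d_{k+1}\le2\eta$. By (1), we obtain $D\preceq m$. ∎

### 5.2 Reactive Processes

On reactive processes we can drop both transfer and separation. The tool is testing with copying, as in [2, 16].

An *experiment* of depth $0$ does nothing. An experiment of depth $k+1$ records the ready set of the process. It then draws a fixed number of independent samples from each transition and applies a fixed experiment of depth $k$ independently to each sample. Over a given alphabet, an experiment has finitely many outcomes.

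**Lemma 5.8.** For each $A$, $k$ and $\eta>0$, there are an experiment of depth $k$ and a map $o\mapsto r_o\in\mathcal R_A$ on its outcomes with the following property. When the experiment is run on any $p\in\mathcal R_A$, we have $\mathbb E\,d_k(p,r_o)\le\eta$.

*Proof.* The case $k=0$ is trivial. Take an experiment of depth $k$ with error $\eta/2$, and let $S$ be its finite set of estimates.

For $p\xrightarrow{a}\mu$, let $\bar\mu$ be the law of the estimate of a sample from $\mu$. Then $Kd_k(\mu,\bar\mu)\le\eta/2$. The empirical distribution of $\ell$ such estimates has expected total variation distance at most $\sqrt{|S|/\ell}$ from $\bar\mu$.

Let $r_o$ have the ready set of $p$, with these empirical distributions as targets. Then
$$\mathbb E\,d_{k+1}(p,r_o)\le\eta/2+|A|\sqrt{|S|/\ell},$$
which is at most $\eta$ for large $\ell$. ∎

Fix $c,\eta>0$ and use the lemma with error $\eta c/2$. If $d_k(p,q)>c$, put $U=\{o:d_k(p,r_o)<c/2\}$. Markov's inequality and the triangle inequality give
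$$\Pr\nolimits_p(U)\ge1-\eta,\qquad \Pr\nolimits_q(U)\le\eta. \tag{5}$$
The experiment does not depend on $p$ and $q$, so only finitely many sets $U$ arise.

**Theorem 5.9 (Classification).** A behavioural metric on $\mathcal R$ satisfies the coin condition and makes all deterministic GSOS operators uniformly continuous if and only if it is uniformly equivalent to one of
$$d_0,\ d_1,\ d_2,\ \dots,\ D.$$
No two metrics in this list are uniformly equivalent.

*Proof.* The listed metrics qualify by Lemma 3.3 and Section 4.1. The pairs $(\mathsf h^k,\mathsf h^\omega)$ distinguish their kernels.

Conversely, let $m$ qualify. By Theorem 5.4, $m\preceq D\le d_\infty$. If $d_k\preceq m$ for all $k$, then $m\simeq D$ by (1). Otherwise, let $k\ge1$ be least with $d_k\not\preceq m$. There are $A$ and $c>0$ such that every tolerance admits a pair in $\mathcal R_A$ with $d_k>c$. We show that $(\mathsf h^\omega,\mathsf h^{k-1})$ is in the kernel of $m$.

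Fix a tolerance $e$. Choose $\eta>0$ such that $d_\infty\le\eta$ implies $m\le e$ over $\{\mathsf h\}$, and take the experiment giving (5).

For each set $U$ of outcomes, define an operator $T_U$ as follows. It performs $\mathsf h$ for $k-1$ steps, carrying out one round of sampling in each. Its states are auxiliary operators whose arguments are the current samples and whose names record the earlier ready sets. After $k-1$ rounds, the ready sets of the arguments determine the outcome. The operator then behaves as $\mathsf h^\omega$ if the outcome is in $U$, and as $\mathbf 0$ otherwise.

Each auxiliary operator needs at most one rule for each tuple of ready sets, so $T_U$ is a deterministic GSOS operator. Backward induction on the rounds gives
$$d_\infty(T_U(p),\mathsf h^\omega)\le1-\Pr\nolimits_p(U),\qquad d_\infty(T_U(p),\mathsf h^{k-1})\le\Pr\nolimits_p(U).$$

There are finitely many $T_U$, so there is one tolerance $e'$ such that $m(p,q)\le e'$ implies $m(T_U(p),T_U(q))\le e$ for all $U$. Take such a pair with $d_k(p,q)>c$, and choose $U$ as in (5). Then $m(\mathsf h^\omega,\mathsf h^{k-1})\le3e$. As $e$ was arbitrary, the pair is in the kernel.

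Uniformly continuous operators preserve the kernel. Applying $F$, we find that $(p,\pi_{k-1}p)$ is in the kernel for every $p$, over every alphabet. Together with (3) and $m\preceq d_\infty$, this gives $m\preceq d_{k-1}$. Minimality of $k$ gives $d_{k-1}\preceq m$. ∎

Some metrics, such as the multiplicative one of [4], deliberately separate probability zero from positive probability. Dropping the coin condition in this way does not recover long-run properties. Call a process a *chain* if each state has at most one transition.

**Proposition 5.10.** Let $m$ be a behavioural metric on $\mathcal R$ for which all deterministic GSOS operators are uniformly continuous. Suppose that $m$ is not uniformly equivalent to the discrete metric. Then, over some fixed alphabet, for every tolerance $e$ and $\eta>0$, there are chains at distance at most $e$ whose termination probabilities are at most $\eta$ and at least $1-\eta$, respectively.

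*Proof.* There is an alphabet $A$ over which every tolerance admits a pair of distinct processes. Define a deterministic stack operator $S(x,y)$ with the following transitions, using fresh labels:

- $\mathsf{look}_B$ to $S(x,y)$, if $B$ is the ready set of $x$ within $A$;
- $\mathsf{push}_a$ to $S(\mu,S(x,y))$, if $a\in A$ and $x\xrightarrow{a}\mu$;
- $\mathsf{pop}$ to $y$.

By uniform continuity, there are distinct $p,q\in\mathcal R_A$ such that
$$m\bigl(z\,\&\,S(p,\mathbf 0),\;z\,\&\,S(q,\mathbf 0)\bigr)\le e$$
for every reactive $z$ over the stack labels. Some $d_k(p,q)$ is positive, so there are an experiment and a set $U$ satisfying (5).

Let $z$ be the decision tree that performs the experiment depth first. At each state it offers one push, one pop, or all the look labels. It finishes with the original process on top of the stack. It then offers all look labels forever if the outcome is in $U$, and stops otherwise. The two products are the required chains. ∎

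### 5.3 Lipschitz Continuity

Nested replication turns Proposition 5.3 into a sharp quantitative statement.

**Theorem 5.11 (Discount Rate).** Let $m$ be a real-valued behavioural metric on $\mathcal X$ with $m(c_0,c_\varepsilon)\le M_0\varepsilon$ for all $\varepsilon$. Suppose that product and renaming are Lipschitz on each alphabet, and that replication is $L$-Lipschitz, where $L\ge1$. For each $A$ and each $\lambda\in(1-1/L,1)$, there is $M$ such that, for all $p,q\in\mathcal X_A$ and $N\ge1$,
$$d_N(p,q)=0\quad\Longrightarrow\quad m(p,q)\le M\lambda^N .$$
For $L>1$, the threshold $1-1/L$ cannot be lowered. If $m$ is also bounded by a constant multiple of $d_\infty$, then $m\le M'\sqrt{D_\lambda}$ on $\mathcal X_A$, for some $M'$.

*Proof.* Whenever (4) holds, Proposition 5.3 gives
$$m(p,q)\le M_1(L^j\varepsilon+\theta),$$
where $M_1$ does not depend on $p,q,j,N,\varepsilon,\theta$.

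Fix $\kappa$ with $1-1/L<\kappa<\lambda$ and put $x=1-\kappa$, so that $xL<1$. The negative binomial series and the geometric series give
$$\sum_{j\ge0}w(j,N)\,x^j=\kappa^{-N}=\sum_{j\ge0}(1-xL)\,L^j\kappa^{-N}x^j .$$
Hence some $j$ satisfies $w(j,N)\ge(1-xL)L^j\kappa^{-N}$. Take this $j$, and put
$$\theta=\kappa^N,\qquad \varepsilon=\min\Bigl\{1,\frac{\ln(1/\theta)}{w(j,N)}\Bigr\}.$$
If $d_N(p,q)=0$, then (4) holds, and therefore
$$m(p,q)\le M_1\Bigl(\frac{N\ln(1/\kappa)}{1-xL}+1\Bigr)\kappa^N\le M\lambda^N$$
for a suitable $M$.

For sharpness, let $\lambda_0=1-1/L$. By Lemma 3.3, $D_{\lambda_0}$ satisfies the hypotheses on $\mathcal P$. It has $D_{\lambda_0}(\mathsf h^N,\mathsf h^\omega)=\lambda_0^N$, although $d_N$ vanishes on this pair.

Finally, suppose $m\le M_2d_\infty$. Passing through $\pi_Np$ and $\pi_Nq$, and using (3) and (1), we obtain
$$m(p,q)\le2M\lambda^N+M_2\lambda^{-N}D_\lambda(p,q).$$
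For $p\ne q$, take the least $N\ge1$ with $\lambda^{2N}\le D_\lambda(p,q)$. ∎

A $\kappa$-bisimulation metric in the sense of [11], with $0<\kappa<1$, is bounded below by $D_\kappa$. By (1), any two discounted Kantorovich metrics are bounded by constant multiples of positive powers of each other. So a $\kappa$-bisimulation metric satisfying all the hypotheses of Theorem 5.11 is *Hölder* equivalent to $D$ on each alphabet.

### 5.4 Plain Continuity

The bounds considered in [6] may depend on the processes being composed. This corresponds to plain continuity, for which Proposition 5.3 is not enough: its arguments $y,z$ vary with $p,q$. We therefore store a whole sequence of processes in one argument.

A stream $x$ determines a law $\Pr_x$ on $\{\mathsf h,\mathsf t\}^\omega$. Let $1\le T_1<T_2<\cdots$, and let $W_j$ be a set of words of length $T_j$. For an infinite word, let $J$ be the least $j$ such that the word has a prefix in $W_j$, or $\infty$ if there is none.

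**Lemma 5.12.** For all $p,q_1,q_2,\ldots\in\widehat{\mathcal P}_A$, there is $z\in\widehat{\mathcal P}_{A'}$ such that, for every stream $x$ and every $j$,
$$d_\infty(C[z,x],p)\le\Pr\nolimits_x(J<\infty),$$
$$d_\infty(C[z,x],q_j)\le\Pr\nolimits_x(J\ne j)+d_{T_j}(p,q_j).$$

*Proof.* First suppose that there are only finitely many indices $j\le M$ and that all the processes are in $\mathcal P_A$. The process $z$ will follow $p$, keep a coupled copy of each $q_j$, and switch to that copy when the input read so far belongs to $W_j$.

There are two kinds of states. A *committed* state for $r$ performs each $a$-transition of $r$ under both labels $(a,\mathsf h)$ and $(a,\mathsf t)$, and stays committed. Inside $C[\cdot,x]$ it behaves as $r$. A *tracking* state is a tuple $(v,r,r_1,\dots,r_M)$, where the word $v$ has no prefix in any $W_j$.

In a tracking state, put $n_j=T_j-|v|$. Call $j$ *active* if $n_j>0$ and $d_{n_j}(r,r_j)<1$. A *plan* consists of a transition $r\xrightarrow{a}\mu$ and, for each active $j$, a transition $r_j\xrightarrow{a}\nu_j$ with
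$$Kd_{n_j-1}(\mu,\nu_j)\le d_{n_j}(r,r_j).$$
Fix an optimal coupling for each such pair. There are finitely many plans. Every transition of $r$, and of each active $r_j$, occurs in one of them.

Each plan and letter $i$ give an $(a,i)$-transition, defined as follows.

- Draw $r'$ from $\mu$.
- For each active $j$, draw $r'_j$ from the fixed coupling conditioned on $r'$, independently for different $j$. For inactive $j$, put $r'_j=r'$.
- If $vi\in W_j$ for some $j$, commit to $r'_j$. Otherwise move to $(vi,r',r'_1,\dots,r'_M)$.

We claim that every tracking state $y=(v,r,r_1,\dots,r_M)$ and stream $x$ satisfy
$$d_\infty(C[y,x],r)\le\Pr\nolimits_x\{\omega:J(v\omega)<\infty\}, \tag{6}$$
and, if $n_j>0$,
$$d_\infty(C[y,x],r_j)\le\Pr\nolimits_x\{\omega:J(v\omega)\ne j\}+d_{n_j}(r,r_j). \tag{7}$$

We prove (6) for each $d_k$, by induction on $k$. Match a plan with its transition $r\xrightarrow{a}\mu$, and pair each successor with $r'$. If the successor is committed, the right-hand side of (6) is $1$. Otherwise the induction hypothesis applies, and we take expectations.

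We prove (7) by induction on $n_j$, using $d_\infty\le\Phi(d_\infty)$. If $j$ is inactive, the bound is at least $1$. Otherwise the ready sets agree, and we match a plan with its transition $r_j\xrightarrow{a}\nu_j$. Let $i$ be the label of the transition of $x$. Each pair of successors $(C[y',x'],r'_j)$ has $d_\infty$-distance at most
$$\Pr\nolimits_{x'}\{\omega:J(vi\omega)\ne j\}+d_{n_j-1}(r',r'_j).$$
Indeed, if $vi\in W_j$, the distance is $0$. If $vi$ belongs to another $W_l$, or if $n_j=1$ and $vi\notin W_j$, the displayed probability is $1$. In the remaining case the induction hypothesis applies. Taking expectations proves (7).

The tracking state with empty word and entries $p,q_1,\dots,q_M$ settles the finite case.

In general, for each $M$ approximate $p,q_1,\dots,q_M$ within $D$-distance $1/M$ by elements of $\mathcal P_A$. Let $z_M$ be the resulting process, and let $z$ be the limit of a convergent subsequence. Discarding the indices above $M$ can only shrink the event $J<\infty$, and does not change the event $J=j$ when $j\le M$. The estimates therefore pass to the limit with $d_k$ on the left, for each $k$. Take the supremum over $k$. ∎

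Say that streams $x_1,x_2,\dots$ *approach $x$ singularly* if their laws converge to that of $x$ on every finite prefix, but each is singular with respect to the law of $x$. By the law of large numbers, $b_{\varepsilon_j}$ approaches $b_\varepsilon$ singularly whenever $\varepsilon_j\to\varepsilon$ and $\varepsilon_j\ne\varepsilon$.

**Theorem 5.13.** Let $m$ be a behavioural metric on $\widehat{\mathcal P}$ with $m\preceq d_\infty$, for which product and renaming are continuous in each argument. Suppose that some sequence of streams approaches a stream $x$ singularly and converges to $x$ under $m$. Then $m\preceq D$. If $m$ is separated, then $m\simeq D$.

*Proof.* Fix $p\in\widehat{\mathcal P}_A$ and a tolerance $e_0$. Suppose that there are processes $q\in\widehat{\mathcal P}_A$ arbitrarily $D$-close to $p$ with $m(p,q)\not\le e_0$. Choose a tolerance $e$ with $3e\le e_0$, and $\eta>0$ such that $d_\infty\le4\eta$ implies $m\le e$ over $A$.

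Identify a set of words with the event of having a prefix in it. We recursively choose a subsequence $x_j$ of the given streams, lengths $T_j$ and sets $W_j$ so that
$$\Pr\nolimits_{x_j}\Bigl(\bigcup_{l<j}W_l\Bigr)\le2\eta,\qquad \Pr\nolimits_{x_j}(W_j)\ge1-\eta,\qquad \Pr\nolimits_x(W_j)\le2^{-j}\eta .$$
The union has probability at most $\eta$ under $x$, so the first condition holds for all sufficiently late streams. Once $x_j$ is chosen, singularity gives an event of probability $1$ under $x_j$ and $0$ under $x$. Approximating it by an event that depends on a long enough prefix gives $T_j$ and $W_j$.

Choose $q_j$ with $d_{T_j}(p,q_j)\le\eta$ and $m(p,q_j)\not\le e_0$. Lemma 5.12 gives a single $z$ with
$$d_\infty(C[z,x],p)\le\eta,\qquad d_\infty(C[z,x_j],q_j)\le4\eta .$$
The map $C[z,\cdot]$ is continuous for $m$, so $m(C[z,x],C[z,x_j])\le e$ for large $j$. Hence $m(p,q_j)\le3e\le e_0$, a contradiction.

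Thus the identity from $(\widehat{\mathcal P}_A,D)$ to $(\widehat{\mathcal P}_A,m)$ is continuous. Its domain is compact, so it is uniformly continuous. The last claim follows from Lemma 5.6. ∎

**Corollary 5.14.** Let $m\preceq d_\infty$ be a behavioural metric on $\widehat{\mathcal P}$ for which product and renaming are continuous in each argument. Each of the following implies $m\preceq D$.

1. The map $\varepsilon\mapsto b_\varepsilon$ is continuous at some point of $[0,1]$.
2. Replication is continuous, whether it is built on product, on interleaving, or on the parallel composition of [6], which allows both.

*Proof.* Item 1 is an instance of Theorem 5.13. For replication built on product, $m\preceq d_\infty$ gives $c_\varepsilon\to c_0$, and hence $b_\varepsilon\to b_0$.

For the other two replications, take a fresh label $a$ and put
$$r_\varepsilon=a.\bigl((1-\varepsilon)\cdot\mathsf h.\mathbf 0+\varepsilon\cdot\mathsf t.\mathbf 0\bigr).$$
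Let $g$ alternate between offering $a$ and offering both $\mathsf h$ and $\mathsf t$. In $g\,\&\,!r_\varepsilon$, each copy finishes before the next starts. Renaming $a$ to $\mathsf h$, and keeping $\mathsf h$ and $\mathsf t$, gives a stream that alternates $\mathsf h$ with independent tosses. As $\varepsilon$ decreases to $0$, these streams approach $\mathsf h^\omega$ singularly. They converge to it under $m$ because $r_\varepsilon\to r_0$. ∎

## 6 Related Work & Conclusion

The closest work is that of Gebler, Larsen and Tini [11] and of Gebler and Tini [12]. They establish uniform continuity of many operators for the discounted Kantorovich metric. The passage from finite-depth Lipschitz bounds to uniform continuity in Lemma 3.3 follows [11, Theorem 4.11]. Their negative results concern the Kantorovich metrics themselves. Theorems 5.4, 5.7 and 5.11 are converses that range over arbitrary metrics.

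Gupta, Jagadeesan and Panangaden [13] use uniform structures to abstract from numerical choices in behavioural metrics, and we adopt that viewpoint. Lemma 5.6 is standard topology. Pammer [18] uses the same compactness principle to identify adapted topologies on stochastic processes. Our work lies in deriving the hypothesis $m\preceq D$ from compositionality.

Jaeger, Mao, Larsen and Mardare [14] exhibit a conflict between continuity in transition probabilities and continuity of temporal properties. Fatmi, Kiefer, Parker and van Breugel [10] characterise the points at which the undiscounted distance of a finite labelled Markov chain is continuous. Corollary 5.14 concerns attempts to repair this discontinuity by passing to a coarser metric. If such a metric lives on $\widehat{\mathcal P}$ and respects product and renaming, then continuity for one family of two-state chains already makes it discounted. The proof is a gliding hump argument, as familiar from functional analysis.

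Crubillé and Dal Lago [5] study how copying trivialises the context distance of probabilistic λ-terms. Proposition 5.10 is an analogue for uniform continuity. The experiments behind it come from Larsen and Skou [16], and van Breugel, Shalit and Worrell [2] relate such tests to distances. Spork et al. [20] compare approximate bisimulations with perturbations that make two chains bisimilar. Lemma 5.1 obtains such perturbations, on an enlarged state space, from a single stream in a fixed context.

**Concluding Remarks.** For probabilistic processes, a richer space of distances cannot remove the conflict between expressiveness and compositionality discussed in [6], if compositionality means uniform continuity. Under the coin condition, three operators determine the uniform structure of a bisimulation metric, and their uniform continuity implies that of all GSOS operators. Contextual information can still sharpen individual bounds, but it cannot change which approximations converge.

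The results have some limits. Our contexts use the enlarged alphabet $A\times\{\mathsf h,\mathsf t\}$, so we make no claim about a calculus with one fixed finite set of labels. Theorem 5.4 uses synchronous replication. The results for other replications assume $m\preceq d_\infty$ and work on the completed space. On finitely branching nondeterministic processes, we prove uniqueness under the transfer property, and we have not settled whether separation alone suffices there.

## References

1. F. Bartels. *On Generalised Coinduction and Probabilistic Specification Formats.* PhD thesis, Vrije Universiteit Amsterdam, 2004.
2. F. van Breugel, S. Shalit, J. Worrell. Testing labelled Markov processes. ICALP 2002.
3. F. van Breugel, J. Worrell. A behavioural pseudometric for probabilistic transition systems. *Theoretical Computer Science* 331, 2005.
4. K. Chatzikokolakis, D. Gebler, C. Palamidessi, L. Xu. Generalized bisimulation metrics. CONCUR 2014.
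5. R. Crubillé, U. Dal Lago. Metric reasoning about λ-terms: the general case. ESOP 2017.
6. U. Dal Lago, M. Murgia. Contextual behavioural metrics. CONCUR 2023. Extended version: arXiv:2307.07400.
7. Y. Deng, T. Chothia, C. Palamidessi, J. Pang. Metrics for action-labelled quantitative transition systems. *ENTCS* 153(2), 2006.
8. J. Desharnais, V. Gupta, R. Jagadeesan, P. Panangaden. Metrics for labelled Markov processes. *Theoretical Computer Science* 318, 2004.
9. J. Desharnais, F. Laviolette, M. Tracol. Approximate analysis of probabilistic processes: logic, simulation and games. QEST 2008.
10. S. Z. Fatmi, S. Kiefer, D. Parker, F. van Breugel. On the continuity of the probabilistic bisimilarity distance. CONCUR 2026. arXiv:2606.27209.
11. D. Gebler, K. G. Larsen, S. Tini. Compositional bisimulation metric reasoning with probabilistic process calculi. *Logical Methods in Computer Science* 12(4:12), 2016.
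12. D. Gebler, S. Tini. SOS specifications for uniformly continuous operators. *Journal of Computer and System Sciences* 92, 2018.
13. V. Gupta, R. Jagadeesan, P. Panangaden. Approximate reasoning for real-time probabilistic processes. *Logical Methods in Computer Science* 2(1), 2006.
14. M. Jaeger, H. Mao, K. G. Larsen, R. Mardare. Continuity properties of distances for Markov processes. QEST 2014.
15. K. G. Larsen. A context dependent equivalence between processes. *Theoretical Computer Science* 49, 1987.
16. K. G. Larsen, A. Skou. Bisimulation through probabilistic testing. *Information and Computation* 94, 1991.
17. M. Nielsen, C. Palamidessi, F. D. Valencia. Temporal concurrent constraint programming: denotation, logic and applications. *Nordic Journal of Computing* 9, 2002.
18. G. Pammer. A note on the adapted weak topology in discrete time. *Electronic Communications in Probability* 29, 2024.
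19. R. Segala. *Modeling and Verification of Randomized Distributed Real-Time Systems.* PhD thesis, MIT, 1995.
20. T. Spork, C. Baier, J.-P. Katoen, J. Piribauer, T. Quatmann. A spectrum of approximate probabilistic bisimulations. CONCUR 2024. arXiv:2407.07584.
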